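\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ed}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Random walk on a slow exclusion process]{Random walk on a slow exclusion process: from static to dynamic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random walk on $\Z$ driven by a symmetric exclusion process of small rate $\nu$, and we determine when it stops behaving as in a frozen environment.
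First, at the density where the static walk is recurrent, the threshold after $n$ steps is $\nu n\asymp(\log n)^4$. There, the walk converges to a process that follows the valley bottoms of a solution of the stochastic heat equation.
Second, when the static walk is transient with exponent $\kappa\le1$, the threshold is $\nu n\asymp1$, and the speed is of order $\nu^{1-\kappa}$, or $1/\log(1/\nu)$ if $\kappa=1$.
Third, at every density, the speed converges to the static one as $\nu\to0$.
\end{abstract}

\section{Introduction}

A random walk in a frozen i.i.d.\ environment on $\Z$ is slowed down by the valleys of a random potential.
When it is recurrent, it moves by only $(\log n)^2$ in $n$ steps \cite{sinai}, and for a whole range of parameters it is transient with zero speed \cite{solomon}\cite{KKS}.
If the environment is instead a symmetric exclusion process of rate $\nu>0$, the valleys have a finite lifetime.
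The transient regime with zero speed then disappears, however small $\nu$ is \cite{HS15}, and the speed is non-zero at all densities but at most one \cite{HKT}\cite{CKR}.
These results do not tell how the static picture is recovered as $\nu\to0$.

Our purpose is to describe this crossover on the whole interval of densities where the static speed vanishes.

\bigskip
\textbf{Motivation ---}
We address the following questions:
\begin{enumerate}
\item How small must $\nu$ be, in terms of the number of steps, for static behavior to be seen?
\item What does the walk do at the threshold?
\item Does the speed converge to the static speed as $\nu\to0$, and how fast if the latter is zero?
\end{enumerate}
The first one is the third open question of Conchon-Kerjan, Kious and Rodriguez \cite[Section~1.2]{CKR}.
We take it in the form where the rate $\nu=\nu_n$ is constant during a run of $n$ steps.
The convergence in the third one is part of Conjecture~3.3 of Avena and Thomann \cite{AT}, stated there for a walk in continuous time. It is left open in \cite{HS15} for the walk studied here.

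Our starting point is a mechanism found by Huveneers and Simenhaus \cite{HS23}, for a particle sliding down a Brownian potential that is smoothed by the heat equation.
On diffusive scales, their particle is infinitely faster than the potential.
It is therefore carried by a stable zero of the force, and it jumps when this zero is destroyed.
Their proof encloses the particle between moving barriers, and the limit depends only on the potential.

The same separation of time scales occurs on a slow exclusion process.
At the recurrent density, the walk crosses potential barriers of height $\log n$ and width $(\log n)^2$, and the potential needs a time $(\log n)^4/\nu$ to change on this scale.
When this time is of order $n$, the walk relaxes between any two moves of the environment.
The bottoms and tops of Sinai's valleys then play the parts of the stable and unstable zeros.
In the transient case, the traps that hold the walk for more than a time $1/\nu$ are dissolved by the dynamics before the walk can climb out.
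They lie at distance $\nu^{-\kappa}$ from each other, which suggests a speed $\nu^{1-\kappa}$.

One part of \cite{HS23} cannot be transferred.
Our potential remains rough, so that the bottoms do not move along continuous curves, and they cannot be followed with the implicit function theorem.
We follow them along a time grid, and we show that a small tilt of the potential dominates all discretization errors.
The tilt is then removed by absolute continuity, as in the classical argument identifying two ordered solutions of a stochastic equation that have the same law.

Let us mention some related works.
A threshold rule for the motion between the wells of a slowly varying smooth potential appears in Freidlin's theory of stochastic resonance \cite{freidlin}.
Offret \cite{offret} studies diffusions in time-varying Brownian potentials.
Another interpolation between static and dynamic environments is obtained by resampling the whole environment at sparse times \cite{AdH}.
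For geometric resampling times, Martin and Nagel \cite{MN} show that the speed is continuous at zero rate, with an infinite derivative in the transient regime with zero speed.
In those models the walk is a sum of independent static pieces, a structure that a conservative dynamics does not offer.

\bigskip
\textbf{Organization of this paper ---}
The model and the results are presented in Section~\ref{sec:results}.
Section~\ref{sec:env} deals with the environment, and Section~\ref{sec:walk} contains two estimates on the walk.
The recurrent case is treated in Section~\ref{sec:rec}, and the transient case in Section~\ref{sec:trans}.

\section{Definitions and results}\label{sec:results}

Let $0<p_\circ<p_\bullet<1$, $\rho\in(0,1)$ and $\nu\in(0,1]$.
The variables $\eta_0(x)$, $x\in\Z$, are i.i.d.\ Bernoulli with parameter $\rho$.
Each edge $\{x,x+1\}$ rings at rate $\nu$, and the values at its ends are then exchanged. This defines the stationary exclusion process $(\eta_t)_{t\ge0}$.
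We set $p_t(x)=p_\bullet$ if $\eta_t(x)=1$, and $p_t(x)=p_\circ$ otherwise.
The walk $(X_k)_{k\ge0}$ starts from $0$. If $X_k=x$, it steps to $x+1$ with probability $p_k(x)$, and to $x-1$ otherwise.
We write $\bP$ for the law of all variables, and $\bP^\eta$ for the law given the environment.

The potential is defined by
$$
V_t(0)=0,\qquad V_t(x)-V_t(x-1)=\xi_t(x)=\log\frac{1-p_t(x)}{p_t(x)} .
$$
Let $\xi=\xi_0(0)$, let $\sigma^2$ be its variance, and let $D$ be the distance between its two values.
Up to a reflection of space and an exchange of particles and holes, we assume that $\bE\xi\le0$.
If $\bE\xi<0$, we set
$$
\kappa=\sup\{\beta:\bE\,\ed^{\beta\xi}\le1\}\in(0,\infty].
$$
By \cite{solomon}, the static walk ($\nu=0$) has speed $v_0=(1-\bE\,\ed^{\xi})/(1+\bE\,\ed^{\xi})$ if $\bE\xi<0$ and $\kappa>1$, and $v_0=0$ otherwise.
By \cite[Theorem~2]{HS15}, if $\bE\xi<0$ and $\nu$ is small enough, $X_n/n$ converges almost surely to a constant $v(\nu)>0$.
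Constants $c,C$ depend only on $p_\circ,p_\bullet,\rho$, and may change from line to line.

To state our first result, we need to build the limit process.
Let $B$ be a two-sided Brownian motion and $\dot{\mathcal W}$ an independent space-time white noise, and let
\begin{equation}\label{eq:she}
\tilde U(0,\cdot)=\sigma B,\qquad \partial_s\tilde U=\partial_{xx}\tilde U+\sqrt2\,\sigma\dot{\mathcal W},\qquad U(s,x)=\tilde U(s,x)-\tilde U(s,0).
\end{equation}
The field $U$ is continuous and stationary in time, and $U(s,\cdot)$ has the law of $\sigma B$.

A \emph{rise} of a function $f$ on an interval is a difference $f(y)-f(x)$ with $x\le y$ in this interval, and a \emph{drop} is a rise of $-f$.
A point $z$ is a \emph{bottom} of $f$ if there exist $a<z<b$ such that $f(z)=\min_{[a,b]}f$ and $f(a),f(b)\ge f(z)+1$.
A \emph{top} is a bottom of $-f$.
For a Brownian path, tops and bottoms alternate, and they form a locally finite set that is unbounded on both sides \cite{NP}.
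On a \emph{descending slope} $[l,z]$, from a top to the next bottom, $f$ is maximal at $l$ and minimal at $z$, we have $f(l)-f(z)\ge1$, and all rises are smaller than $1$.
Ascending slopes have the symmetric properties.
Given $x\in\R$, let $\Phi(f,x)$ be the bottom lying between the two consecutive tops $l\le x<r$.

For $s\ge0$ and $N\ge1$, we let a point fall repeatedly to the bottom of its valley:
\begin{equation}\label{eq:scheme}
z_0=\Phi(U(0,\cdot),0),\qquad z_i=\Phi\big(U(is/N,\cdot),z_{i-1}\big)\quad(1\le i\le N),\qquad Z^N_s=z_N .
\end{equation}

\begin{proposition}\label{pro:Z}
For each $s\ge0$, the sequence $(Z_s^N)_{N\ge1}$ converges almost surely to a bottom $Z_s$ of $U(s,\cdot)$.
If $s\ne s'$, then $Z_s\ne Z_{s'}$ almost surely.
\end{proposition}

Given a sequence of rates $(\nu_n)$, we write
$$
L=(\log n)^2,\qquad U_n(s,x)=L^{-1/2}\,V_{sL^2/\nu_n}(\lfloor Lx\rfloor).
$$

\begin{theorem}\label{the:rec}
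Assume that $\bE\xi=0$, and that $\nu_n n/(\log n)^4\to\lambda\in[0,\infty]$.

1. Let $\lambda<\infty$. The environments can be coupled with $U$ in such a way that $U_n\to U$ locally uniformly, almost surely, and that for every $\theta\in(0,1]$,
$$
\frac{X_{\lfloor\theta n\rfloor}}{(\log n)^2}\;\xrightarrow[n\to\infty]{(probability)}\;Z_{\lambda\theta}.
$$
Moreover, $\max_{k\le n}|X_k|/(\log n)^2$ is tight.

2. Let $\lambda=\infty$, and assume that $\nu_n\le n^{-\alpha}$ for some $\alpha>0$. Then $\max_{k\le n}|X_k|/(\log n)^2\to\infty$ in probability.
\end{theorem}

The variable $Z_0$ is the limit found by Sinai \cite{sinai}, whose law was computed by Kesten \cite{kesten}.
Thus Sinai's localization holds for $\lambda=0$ and, by Proposition~\ref{pro:Z}, it fails for every $\lambda\in(0,\infty)$.

Our second result covers the rest of the static zero-speed regime. For $u\ge1$, let
$$
m(u)=u^{1-\kappa}\quad\text{if }\kappa<1,\qquad m(u)=1+\log u\quad\text{if }\kappa=1 .
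$$

\begin{theorem}\label{the:trans}
Assume that $\bE\xi<0$ and $\kappa\le1$.

1. For all $\nu$ small enough,
$$
\frac c{m(1/\nu)}\;\le\; v(\nu)\;\le\;\frac C{m(1/\nu)} .
$$

2. For any sequence $\nu_n\to0$,
$$
\lim_{A\to\infty}\ \liminf_{n\to\infty}\ \bP\Big(\frac1A\le\frac{m(n\wedge\nu_n^{-1})}{n}\,X_n\le A\Big)=1 .
$$
\end{theorem}

Hence $X_n$ has its static order $n/m(n)$ for $\nu_nn\le1$, and the order $n\,v(\nu_n)$ for $\nu_nn\ge1$.
Our last result holds for all parameters.

\begin{theorem}\label{the:cont}
For every $\eps>0$ and all $\nu$ small enough, $\limsup_{n\to\infty}|X_n/n-v_0|\le\eps$ almost surely.
\end{theorem}

\begin{remark}
Theorem~\ref{the:rec} says nothing about rates that decay more slowly than every power of $n$, nor about fluctuations at a fixed rate.
Theorem~\ref{the:trans} gives orders of magnitude and not limit laws. It requires no non-lattice assumption on $\xi$.
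\end{remark}

\section{Description of the environment}\label{sec:env}

We first recall the representation of the environment by labels.
We then identify the limit of the potential and collect some of its properties, for use in the recurrent case.
Finally, we estimate the weight and the lifetime of traps in the transient case.

\bigskip
\textbf{Labels.}
At time $0$, put at each site $x$ a label carrying the \emph{mark} $\xi_0(x)$, and let the rings exchange the labels.
Then $\xi_t(x)$ is the mark of the label at $x$, and the marks are i.i.d.\ and independent of the rings.
We build the walks started from all space-time points together, using i.i.d.\ uniform variables attached to these points.
A walk \emph{reads} the label on which it sits when it makes a step.
Given the rings, finitely many pieces of trajectories, and the marks read along them, the other marks are still i.i.d.

Let $A,A'\subset\Z$, one of them finite, and let $O$ be the number of labels that are in $A$ at time $t$ and in $A'$ at time $t'$. Then
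\begin{equation}\label{eq:liggett}
\bE\,y^{O}\le\exp\big((y-1)\bE O\big)\qquad\text{for all }y\ge0 .
\end{equation}
Indeed, by Liggett's inequality \cite[Proposition~VIII.1.7]{liggett}, the expectation of a bounded symmetric positive definite function of the positions of finitely many labels is at most its expectation for independent walks.
We apply this to $\prod_i(1+(y-1)\one_{A'}(x_i))$, after reversing time if needed.
Expanding \eqref{eq:liggett} at $y=1$ also gives $\operatorname{Var}O\le\bE O$.

\bigskip
\textbf{Limit of the potential.}
The next lemma is a version of the equilibrium fluctuation theorem, see \cite[Chapter~11]{KL}. We include a proof because we need the uniform topology.

\begin{lemma}\label{lem:clt}
If $\bE\xi=0$, then $U_n\to U$ in law, for the locally uniform topology.
\end{lemma}

\begin{proof}
The field $U$ is centered Gaussian, with
\begin{equation}\label{eq:cov}
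\bE\,U(s,x)U(s',y)=\sigma^2\int_0^x\!\!\int_0^yP_{|s-s'|}(a-b)\,\dd b\,\dd a,\qquad P_s(x)=\frac{\ed^{-x^2/4s}}{\sqrt{4\pi s}},\quad P_0=\delta_0 .
\end{equation}
Given the rings, the values of $U_n$ are linear combinations of i.i.d.\ bounded centered marks.
Their conditional covariances are of the form $\pm\sigma^2O/L$, with $O$ as in \eqref{eq:liggett}.
They converge in probability to \eqref{eq:cov}, by the central limit theorem for one label and because $\operatorname{Var}O\le\bE O$.
This gives the convergence of finite-dimensional laws.

Given the rings, $V_t(x)-V_{t'}(x)$ is a signed sum of $2O$ marks, where $O$ counts the labels that are between $0$ and $x$ at time $t$ but not at time $t'$.
Since $\bE O\le C(\nu|t-t'|)^{1/2}$, we deduce from \eqref{eq:liggett} that, for each integer $p\ge1$,
$$
\bE|U_n(s,x)-U_n(s',y)|^{2p}\le C_p\big(|s-s'|^{1/2}+|x-y|\big)^p
$$
for $s,s'\in L^{-2}\mathbb N$ and $x,y\in L^{-1}\Z$.
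Between two times of this grid, $V(x)$ changes by at most $D$ times the number of rings of two edges.
With probability tending to $1$, these numbers are all $O(\log L)$ on a given compact set.
Kolmogorov's criterion concludes the proof.
\end{proof}

Let us fix $s\ge0$.
An interval $[a,b]$ is a \emph{descent} if, for all $t\in[0,s]$, the function $U(t,\cdot)-U(t,a)$ is within $1/10$ on $[a,b]$ of the affine function going from $0$ to $-4$.
An \emph{ascent} is defined with $+4$.
These intervals replace the points where the force keeps a constant sign in \cite{HS23}.

\begin{lemma}\label{lem:tilt}
1. Let $\varphi$ be smooth, with $\varphi(0)=0$ and $\varphi',\varphi''\in L^2(\R)$.
On $[0,s]\times\R$, the law of $U(t,x)+\eps\varphi(x)$ is equivalent to that of $U$, and converges to it in total variation as $\eps\to0$.

2. Almost surely, there are ascents and descents arbitrarily far to the left and to the right.
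\end{lemma}

\begin{proof}
Adding $\eps\varphi$ to $\tilde U$ amounts to adding $\eps\varphi/\sigma$ to $B$ and $-\eps\varphi''/(\sqrt2\sigma)$ to $\dot{\mathcal W}$. So item~1 follows from the Cameron--Martin theorem.
For $b>0$ small, the event that $|U|\le1/10$ on $[0,s]\times[0,b]$ has positive probability.
By item~1, $[0,b]$ is thus a descent with positive probability, and likewise an ascent.
By \eqref{eq:cov}, the increments of $U$ are stationary and mixing in space, and item~2 follows.
\end{proof}

\bigskip
\textbf{Weight of the traps.}
Let
\begin{equation}\label{eq:scales}
u=\lceil1/\nu\rceil,\qquad\ell=\lceil\log u\rceil,\qquad w=\ell^{20}.
\end{equation}
For integers $a<b$ and $t\ge0$, we define the weight of $[a,b]$ at time $t$ by
\begin{equation}\label{eq:W}
W_t=\sum_{a\le y\le z\le b}\ed^{V_t(z)-V_t(y)+D(R_y+R_z)},
\end{equation}
where $R_y$ is the number of rings of $\{y,y+1\}$ during $(t,t+2u]$.
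Note that $V(z)-V(y)$ changes only when $\{y,y+1\}$ or $\{z,z+1\}$ rings, and then by at most $D$.

\begin{lemma}\label{lem:weights}
Assume that $\bE\xi<0$, $\kappa\le1$, and that $\nu$ is small enough.

1. For all $r\ge1$, we have $\bE(W_0\wedge r)\le C(b-a)\,m(r)$.

2. If $b-a=7w$ and $3\le s\le\ell^{16}$ is an integer, then
$$
\bE\big((W_0\wedge u)(W_{su}\wedge u)\big)\le C\,w\,u^{2-\kappa}s^{-2}.
$$
\end{lemma}

\begin{proof}
We proceed in three steps.

\medskip
1. Let $S_k$ be the sum of $k$ independent marks.
Since $\ed^{\kappa S_k}$ is a martingale, $S$ reaches a level $x\ge0$ with probability at most $\ed^{-\kappa x}$.
Its steps are bounded and have negative mean. Hence $\sum_k\bP(S_k\ge x)$ is at most $C\ed^{-\kappa x}$ for $x\ge0$, and at most $C(1+|x|)$ for $x<0$.
By integration, for all $r\ge1$ and $y>0$,
\begin{equation}\label{eq:green}
\sum_{k\ge0}\bE(\ed^{S_k}\wedge r)\le Cm(r),\qquad\sum_{k\ge0}\bE\big((y\ed^{S_k}\wedge u)^2\big)\le Cy^\kappa u^{2-\kappa}.
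\end{equation}
The $R_y$ are independent of $V_0$ and have bounded exponential moments, so the first bound yields item~1.

\medskip
2. We index the terms of $W_0$ by the intervals $I=(y,z]$, and those of $W_{su}$ by the intervals $J=(y',z']$.
Choose $c_0>0$ such that $\ed^{S_k}\le u^{1/4}$ whenever $k\le c_0\ell$.
The sum of the terms of $W_0$ with $|I|\le c_0\ell$ has $L^2$ norm at most $\ell^Cu^{1/4}$.
By item~1, the $L^2$ norm of $W_{su}\wedge u$ is at most $\ell^Cu^{1-\kappa/2}$.
These terms thus contribute at most $\ell^Cu^{5/4-\kappa/2}$, which is smaller than the announced bound.

Let now $|I|>c_0\ell$.
Let $A$ be the set of labels in $I$ at time $0$, let $A'$ be the set of labels in $J$ at time $su$, and let $d=|A\triangle A'|$.
We use the inequality $(x\wedge u)(x'\wedge u)\le(\sqrt{xx'}\wedge u)^2$.
Given the rings, the product of the two terms indexed by $I$ and $J$, each truncated at $u$, has mean at most
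$$
Y\,\Psi(|A\cap A'|,d),\qquad\text{where}\quad\Psi(k,d)=\bE\big((\ed^{S_k+S'_d/2}\wedge u)^2\big).
$$
Here $S'$ is an independent copy of $S$, and $Y\ge1$ is the product of the two factors involving rings, so that $\bE Y^2\le C$.
Let $q=\bE\,\ed^{\kappa\xi/2}<1$. By \eqref{eq:green}, $\sum_k\Psi(k,d)\le Cu^{2-\kappa}q^d$.
Therefore the function
$$
\chi(i)=\sum_{d\ge0}q^{-d/2}\sum_{k=(i-d)\vee0}^{i}\Psi(k,d)
\qquad\text{satisfies}\qquad\sum_{i\ge0}\chi(i)\le Cu^{2-\kappa}.
$$
Since $|I|-d\le|A\cap A'|\le|I|$, we have $\Psi(|A\cap A'|,d)\le q^{d/2}\chi(|I|)$.
There are at most $Cw$ intervals $I$ of each length. By the Cauchy--Schwarz inequality, it remains to show that, for each such $I$,
\begin{equation}\label{eq:sumJ}
\sum_J(\bE\,q^d)^{1/2}\le Cs^{-2}.
\end{equation}

\medskip
3. We apply \eqref{eq:liggett} to whichever of $|A\setminus A'|$ and $|A'\setminus A|$ has the larger mean, and we get $\bE\,q^d\le\ed^{-c\bE d}$.
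Let $\Delta$ be the displacement of a label in time $su$, and let $\pi(x)=\bP(x+\Delta\in I)$. Then $\bE d=\sum_x|\pi(x)-\one_J(x)|$.
Since $\pi\le1/2$ outside $I$,
$$
\bE d\;\ge\;\sum_{x\notin I}\pi(x)\;=\;\bE(|I|\wedge|\Delta|)\;\ge\; c(\sqrt s\wedge\ell).
$$
Moreover $\sum_x|\pi(x)-\one_I(x)|=2\sum_{x\notin I}\pi(x)$, and thus $|I\triangle J|\le3\bE d$. Hence
$$
(\bE\,q^d)^{1/2}\le\ed^{-c(\sqrt s\wedge\ell)}\,\ed^{-c|I\triangle J|}.
$$
If $J$ meets $I$, then $|I\triangle J|=|y-y'|+|z-z'|$. The other intervals $J$ number at most $Cw^2$, and they satisfy $|I\triangle J|\ge c_0\ell$.
So $\sum_J\ed^{-c|I\triangle J|}\le C$, and \eqref{eq:sumJ} follows because $s\le\ell^{16}$.
\end{proof}

\section{Two estimates on the walk}\label{sec:walk}

The two lemmas below adapt the usual formulas for hitting probabilities and exit times to a moving potential.
They use the environment only in the interval under consideration, and they also apply when it is frozen there.

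\begin{lemma}\label{lem:barrier}
Let $y\ne z$, and let the walk start from a site $x$ on the same side of $z$ as $y$.
If $x$ is strictly between $y$ and $z$, let $\Sigma$ be the sum of $\ed^{V_0(i)}$ over the sites $i$ from $y$ to $x$. Otherwise let $\Sigma=0$.
For all integers $t,R\ge0$,
$$
\bP(X\text{ visits $z$ by time }t\mid\eta_0)\le C\ed^{C\nu t+DR}\big(t\,\ed^{V_0(y)}+\Sigma\big)\ed^{-V_0(z)}+\bP(\mathrm{Poisson}(2\nu t)>R).
$$
\end{lemma}

\begin{proof}
Assume that $y<z$, and let $h_k(x)=\sum_{y\le i<x}\ed^{V_k(i)-V_k(y)}$.
This function is harmonic for the step made at time $k$, except at $y$, where its mean increment is at most $1$.
The rings during $(k,k+1]$ multiply each of its terms by a factor of mean at most $\ed^{C\nu}$.
Hence $\ed^{-C\nu k}h_k(X_k)+t-k$ is a non-negative supermartingale for $k\le t$.
If $\{y,y+1\}$ and $\{z,z+1\}$ ring at most $R$ times in total, then $h_k(z)\ge c\,\ed^{V_0(z)-V_0(y)-DR}$ for all $k\le t$.
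We conclude with the maximal inequality.
For $z<y$, we use $h_k(x)=\sum_{x\le i<y}\ed^{V_k(i)-V_k(y)}$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let the walk be in $(a,b)$ at a time $k\in[t,t+2u]$, and let $\cT$ be the number of steps it needs to leave $(a,b)$. Then
$$
\bE^\eta\big(\cT\wedge(t+2u-k)\big)\le CW_t .
$$
In a frozen potential $V$, we have $\bE^\eta\cT\le C\sum_{a\le y\le z\le b}\ed^{V(z)-V(y)}$.
\end{lemma}

\begin{proof}
For $x\in[a,b]$, let
$$
f_j(x)=\frac1{p_\circ}\sum_{z=x}^{b-1}\sum_{y=a}^z\ed^{V_j(z)-V_j(y)}\ge0 .
$$
The differences $g(x)=f_j(x)-f_j(x+1)$ satisfy $g(x)=p_\circ^{-1}+\ed^{\xi_j(x)}g(x-1)$.
So the mean increment of $f_j$, for a step made from $x\in(a,b)$ at time $j$, equals $-p_j(x)/p_\circ\le-1$.
This proves the second claim, and it bounds the expectation in the first one by
$$
\max f_t+\sum_{t\le j<t+2u}\max|f_{j+1}-f_j| .
$$
The initial value of $\ed^{V(z)-V(y)}$, plus its total variation on $[t,t+2u]$, is at most the corresponding term of \eqref{eq:W}. The first claim follows.
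\end{proof}

\section{Proof of Proposition~\ref{pro:Z} and Theorem~\ref{the:rec}}\label{sec:rec}

We assume that $\bE\xi=0$ and, until the last proof of this section, that $\lambda<\infty$.
By Lemma~\ref{lem:clt} and Skorokhod's theorem, we may assume that $U_n\to U$ locally uniformly, almost surely.
We fix $\theta\in(0,1]$ and set $s=\lambda\theta$.
Let $\varphi=\tanh$, and let $Z^{N,\eps}$ be the outcome of \eqref{eq:scheme} for the field $U-\eps\varphi$.
It is well defined by Lemma~\ref{lem:tilt}. For $\eps>0$, the tilt pushes to the right.

The next lemma is the main step. It encloses the walk between two tilted schemes.

\begin{lemma}\label{lem:sandwich}
Let $0<\eps\le1/10$ and $\zeta>0$. There exist almost surely finite variables $N_0$ and $M$ such that, for each $N$, the probability of
$$
\{N\ge N_0\}\cap\Big(\big\{X_{\lfloor\theta n\rfloor}/L\notin[Z^{N,-\eps}-\zeta,\,Z^{N,\eps}+\zeta]\big\}\cup\big\{\max_{k\le\theta n}|X_k|>ML\big\}\Big)
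$$
tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We prove the lower bounds on $X$, the upper bounds being symmetric.
Let $f_i=U(is/N,\cdot)+\eps\varphi$, let $z_0,\dots,z_N$ be the points produced by the scheme for these functions, and let $[l_i,z_i]$ be the descending slope of $f_i$ that ends at $z_i$.

\medskip
1. There is an integer $M$, independent of $N$, such that all the $z_i$ and their neighboring tops lie in $[-M,M]$.

Indeed, let $[a,b]$ be a descent in the negative half-line, with midpoint $e$.
On $[a,b]$, each $f_i$ has rises smaller than $1$, and it drops by more than $1$ on each half.
If $x\ge e$ and $\Phi(f_i,x)<e$, then $e$ lies in an ascending slope of $f_i$.
This slope contains neither half of $[a,b]$, so it is included in $[a,b]$. This is impossible, since it rises by at least $1$.
Hence $z_i\ge e$ for all $i$.
Next, $[l_i,z_i]$ cannot contain an ascent, so an ascent to the left of $a$ bounds the $l_i$ from below.
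The right side is treated in the same way, and Lemma~\ref{lem:tilt} provides the required intervals.

\medskip
2. Almost surely, $0$ is not a top of $f_0$.
We can thus choose $\delta\in(0,\zeta]$ such that $l_0\le-\delta$, and such that for all $t\le s$ the function $U(t,\cdot)+\eps\varphi$ oscillates by at most $1/4$ on every subinterval of $[-M,M]$ of length $2\delta$. Let
$$
\gamma=\eps\min_{|x|\le M}\big(\varphi(x+\delta)-\varphi(x)\big)\in(0,1/2).
$$
Choose $N_0$ such that $|U(t,x)-U(t',x)|\le\gamma/8$ for $t,t'\in[0,s]$ with $|t-t'|\le s/N_0$ and $|x|\le M$. For $N\ge N_0$, we claim that
\begin{equation}\label{eq:margin}
l_i+2\delta\le z_i\qquad\text{and}\qquad l_{i+1}+2\delta\le z_i .
\end{equation}

The first inequality holds since $f_i(l_i)-f_i(z_i)\ge1$.
For the second one, recall that $l_{i+1}\le z_i$, and suppose that $z_i-l_{i+1}<2\delta$.
Then $z_{i+1}>z_i$ and $f_{i+1}(l_{i+1})\le f_{i+1}(z_i)+1/4$.
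Let $[z_i,r]$ be the ascending slope of $f_i$ that starts at $z_i$.
If $r\le z_{i+1}$, then
$$
f_i(r)-f_i(z_i)\ge1\qquad\text{and}\qquad f_{i+1}(r)-f_{i+1}(z_i)\le1/4 .
$$
If $r>z_{i+1}$, then
$$
f_i(z_{i+1})-f_i(z_i)\ge0\qquad\text{and}\qquad f_{i+1}(z_{i+1})-f_{i+1}(z_i)\le-3/4 .
$$
Both cases contradict $|f_{i+1}-f_i|\le\gamma/8$.

\medskip
3. We divide $[0,\theta n]$ into $N+1$ slabs of equal length, up to rounding, numbered from $0$ to $N$. Slab $i$ contains the time $i\theta n/N$.
We cut the slabs further at the rings of the edges that touch $[-ML,ML]$, and we call \emph{periods} the resulting intervals.
For fixed $M$, these rings occur at rate $O(L^3/n)$.
The probability that two of them, or one of them and the end of a slab, are at distance less than $2nL^{-7}$ is thus $O(1/L)$.
We may therefore assume that all periods last at least $nL^{-7}$ steps, so that there are at most $L^7$ of them.

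During a period of slab $i$, the potential is a fixed function $V$ on $[-ML,ML]$.
The function $V(\lfloor L\,\cdot\rfloor)/\log n$ is within $\gamma/8+o(1)$ of $f_i-\eps\varphi$.
Let $a=\lceil l_iL\rceil$ and $b=\lfloor z_iL\rfloor$. We claim that, for $n$ large enough,
\begin{align}
V(a)-V(b)&\ge(1+\gamma/2)\log n,\label{eq:a}\\
V(a)-V(x)&\ge(\gamma/2)\log n&&\text{for }(l_i+\delta)L\le x\le b,\label{eq:b}\\
V(y)-V(x)&\le(1-\gamma/2)\log n&&\text{for }a\le x\le y\le b,\label{eq:c}\\
V(x)-V(b)&\ge(\gamma/2)\log n&&\text{for }a\le x\le(z_i-\delta)L.\label{eq:d}
\end{align}
Indeed, $[l_i,z_i]$ is a descending slope of $f_i$, and $-\eps\varphi$ decreases by at least $\gamma$ over any distance $\delta$.
For \eqref{eq:c}, we also use that the rises of $f_i$ over distances less than $2\delta$ are at most $1/4$.

\medskip
4. Suppose that the walk starts such a period at or to the right of $(l_i+\delta)L$.
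We claim that, except with $\bP^\eta$-probability $O(L^9n^{-\gamma/2})$, it does not visit $a$, and it ends the period at or to the right of $(z_i-\delta)L$.

By Lemma~\ref{lem:barrier} with $y=b$ and $z=a$, and by \eqref{eq:a} and \eqref{eq:b}, it visits $a$ with probability $O(Ln^{-\gamma/2})$.
By Lemma~\ref{lem:exit} and \eqref{eq:c}, it stays in $(a,b)$ during the whole period with probability $O(L^9n^{-\gamma/2})$.
In the remaining case, if it ends at a site $x\in(a,b)$, then it has visited $b$.
Decomposing at the last visit, we bound the probability of this event by the mean number of visits to $x$ during an excursion from $b$ inside $(a,b)$.
By reversibility, this mean is at most $C\ed^{V(b)-V(x)}$.
We sum over $x<(z_i-\delta)L$ with \eqref{eq:d}, and the claim follows.

\medskip
5. The assumption of step 4 holds for the first period, since $l_0\le-\delta$.
By \eqref{eq:margin}, the conclusion for one period implies the assumption for the next one, whether or not the slab changes.
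A union bound over the periods shows that, with probability tending to $1$, the walk stays to the right of $-ML$ and $X_{\lfloor\theta n\rfloor}\ge(z_N-\delta)L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Z}]
The convergence is clear for $s=0$. For $s>0$, we take $\theta=1$ and $\nu_n=sL^2/n$. Let
$$
\overline Z^\eps=\limsup_{N\to\infty}Z^{N,\eps},\qquad\underline Z^\eps=\liminf_{N\to\infty}Z^{N,\eps}.
$$
Lemma~\ref{lem:sandwich}, used for two values $N$ and $N'$, shows that $Z^{N,-\eps}\le Z^{N',\eps}+2\zeta$ almost surely on $\{N,N'\ge N_0\}$.
Hence $\overline Z^{-\eps}\le\underline Z^{\eps}$ almost surely, for every $\eps\in(0,1/10]$.
By Lemma~\ref{lem:tilt}, the laws of these two variables converge to those of $\overline Z^0$ and $\underline Z^0$ as $\eps\to0$.
Thus $\bE\arctan\overline Z^0\le\bE\arctan\underline Z^0$, and so $\overline Z^0=\underline Z^0$ almost surely.
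The limit is finite by step~1 above. It is a bottom of $U(s,\cdot)$, because the bottoms form a locally finite set.

Let now $s<s'$.
We have $\tilde U(s',\cdot)=P_{s'-s}\star\tilde U(s,\cdot)+\Gamma$, where the first term is smooth and $\Gamma$ is independent of the field up to time $s$.
At a fixed point, the lower right derivative of the Brownian path $\tilde U(s',\cdot)$ is almost surely $-\infty$. The same is therefore true of $\Gamma$.
By independence, this holds at the point $Z_s$ as well.
So $Z_s$ is not a local minimum of $U(s',\cdot)$, and $Z_s\ne Z_{s'}$.
\end{proof}

\begin{proof}[Proof of item 1 in Theorem~\ref{the:rec}]
By Proposition~\ref{pro:Z} and Lemma~\ref{lem:tilt}, the limit $Z^\eps=\lim_NZ^{N,\eps}$ exists almost surely for each $\eps$, and $Z^0=Z_{\lambda\theta}$.
By Lemma~\ref{lem:sandwich}, $Z^{-\eps}\le Z^\eps$ almost surely for small $\eps>0$.
This remains true if $U$ is replaced by $U\pm\eps\varphi$, whose law is equivalent. Therefore
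$$
Z^{-2\eps}\le Z^0\le Z^{2\eps}\quad\text{almost surely}.
$$
The laws of the two extreme terms converge to that of $Z^0$ as $\eps\to0$. Since the three variables are ordered, $Z^{\pm\eps}\to Z^0$ in probability.
We conclude with Lemma~\ref{lem:sandwich}, letting first $n\to\infty$, then $N\to\infty$, and finally $\eps,\zeta\to0$.
Tightness is also contained in that lemma.
\end{proof}

\begin{proof}[Proof of item 2 in Theorem~\ref{the:rec}]
We may assume that $\alpha\le1$. Fix $M$.
By \eqref{eq:cov}, the stationary sequence $(U(i,\cdot))_{i\ge1}$ is mixing.
Hence, with probability tending to $1$ as $K\to\infty$, there is $i\le K$ such that $|U(i,\cdot)|<\alpha/10$ on $[-M,M]$.
The times $k_i=\lceil iL^2/\nu_n\rceil$, $i\le K$, are smaller than $n/2$ for $n$ large.
By Lemma~\ref{lem:clt}, with probability close to $1$, all rises of $V_{k_i}$ on $[-ML,ML]$ are smaller than $(\alpha/4)\log n$ for one of them.
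With probability tending to $1$, no edge touching this interval rings during the $n^{\alpha/2}$ steps that follow any of the $k_i$.
By Lemma~\ref{lem:exit}, the walk then stays in $(-ML,ML)$ during these steps with probability $O(L^2n^{-\alpha/4})$.
\end{proof}

\section{Proof of Theorems~\ref{the:trans} and \ref{the:cont}}\label{sec:trans}

We assume that $\bE\xi<0$, unless stated otherwise, and that $\nu$ is small enough.
We start with the upper bound. It uses the excursions of the potential between its ladder times, as in the static analysis of \cite{ESZ}.

\begin{lemma}\label{lem:upper}
If $\kappa\le1$, then $\bE\max_{k\le n}X_k\le Cn/m(n\wedge\nu^{-1})$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $r=n\wedge\nu^{-1}$, let $e=\min\{k:S_k<0\}$, and let $H=\max_{0\le k<e}S_k$. We have $\bE e<\infty$.
Stopping the martingale $\ed^{\kappa S_k}$ when $S$ leaves $[0,x)$ gives $1\le C\ed^{\kappa x}\bP(H\ge x)+\bE\,\ed^{\kappa S_e}$ for $x>0$.
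Since $\bE\,\ed^{\kappa S_e}<1$, we get $\bP(H\ge x)\ge c\,\ed^{-\kappa x}$, and so $\bE(\ed^H\wedge r)\ge c\,m(r)$.

We reveal the marks in stages, keeping track of a non-decreasing front $F$, initially at $0$.
The marks at sites up to $F$ are revealed, and the walk stays at or behind $F$.
Stage $i$ starts at a time $t_i$, with $t_0=0$.
At this time, we reveal the marks to the right of $F$ one by one, until their sum becomes negative.
Let $e_i$ be their number, and let $H_i\ge0$ be the maximum of the partial sums.
We move the front forward by $e_i$, and the stage ends when the walk reaches this new position.
In addition, the front moves forward by $1$ whenever $\{F,F+1\}$ rings.
No label beyond the front has been revealed or read, so $(e_i,H_i)$ is distributed as $(e,H)$ given the past.

We apply Lemma~\ref{lem:barrier} with $R=0$, with $y$ the former position of the front, and with $z$ a site where $H_i$ is attained.
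It shows that, given $H_i$ and the past, the stage lasts at least $c(\ed^{H_i}\wedge r)$ with probability at least $1/2$.
Thus $(t_{i+1}-t_i)\wedge n$ has conditional mean at least $c\,m(r)$.
The sum of these variables over the stages started before time $n$ is at most $2n$.
By Wald's identity, the mean number of such stages is at most $Cn/m(r)$, and so is the mean of the sum of their $e_i$.
The rings move the front by $\nu n\le Cn/m(r)$ on average.
\end{proof}

The next lemma extends an estimate from one time scale to all larger ones.
The multiscale scheme is of the kind used in \cite{BHT}\cite{HKT}. The labels allow us to run it without changing the density.

\begin{lemma}\label{lem:renorm}
Let $T_0\ge1/\nu$ be an integer and let $v\in[-1,1]$. If $\bP(X_{T_0}<vT_0)\le T_0^{-100}$, then
$$
\bP\big(X_n<(v-4/T_0)n\big)\le3n^{-3}\qquad\text{for all }n\ge T_0^2 .
$$
The same holds for $-X$.
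\end{lemma}

\begin{proof}
Let $T_{k+1}=T_k^{10}$, and let $v^{(k)}=v-\sum_{j<k}T_j^{-2}$.
A space-time point is \emph{$k$-bad} if the walk started there moves by less than $v^{(k)}T_k$ in $T_k$ steps.
We show by induction that this has probability at most $T_k^{-100}$. Assume this for $k$, and write $T=T_k$.

Consider $20$ points $(t_i,x_i)$ with $t_{i}\ge t_{i-1}+T^7$.
The first $i-1$ walks, run for $T$ steps, read at most $20T$ labels.
Let $O$ be the number of these labels that lie in $I=[x_i-3T,x_i+3T]$ at time $t_i$.
Given these walks, the marks they read and the rings up to time $t_{i-1}+T$, the mean of $O$ is at most $CT^2(\nu T^7)^{-1/2}\le C/T$.
Given also the rings up to time $t_i$, the law of $\eta_{t_i}$ on $I$ has density at most $C^O$ with respect to the product measure.
Except with probability $\ed^{-cT}$, no label from outside $I$ comes within distance $T$ of $x_i$ during $[t_i,t_i+T]$.
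By \eqref{eq:liggett}, the conditional mean of $C^O$ is at most $2$.
Hence the $i$-th point is $k$-bad with conditional probability at most $3T^{-100}$.

Cut the first $T^{10}$ steps of the walk into blocks of $T$ steps.
Unless $20$ blocks start from $k$-bad points at times spaced by at least $T^7$, the bad blocks contain at most $19T^7$ steps.
In that case $X_{T^{10}}\ge v^{(k)}T^{10}-57T^7\ge v^{(k+1)}T^{10}$.
Blocks can start from at most $3T^{19}$ points, so the origin is $(k+1)$-bad with probability at most $(9T^{-81})^{20}\le T_{k+1}^{-100}$.

Finally, let $T_k^2\le n\le T_k^{20}$.
With probability at least $1-3n^2T_k^{-100}\ge1-3n^{-3}$, no point accessible before time $n$ is $k$-bad.
Then $X_n\ge v^{(k)}n-3T_k\ge(v-4/T_0)n$.
\end{proof}

It remains to estimate the walk up to times that are polynomial in $1/\nu$.
Recall the scales \eqref{eq:scales}.
A quantity is \emph{negligible} if it is $O(u^{-K})$ for every $K$.
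Let $G$ be the event that, for all integer points $(k,x)$ with $k,|x|\le u^{10}$:
\begin{enumerate}
\item[(G1)] the label at $(k,x)$ stays within distance $\ell^{18}$ of $x$ during $[k,k+\ell^{17}u]$;
\item[(G2)] the walk started from $(k,x)$ does not reach $x-w$ within $\ell^{17}u$ steps;
\item[(G3)] this walk leaves $(x-7w,x+7w)$ within $\ell^{16}u$ steps.
\end{enumerate}

\begin{lemma}\label{lem:G}
The probability of $G^c$ is negligible.
\end{lemma}

\begin{proof}
It suffices to consider $(k,x)=(0,0)$.
Property (G1) follows from a Poisson tail bound.
Except with probability $\ed^{-cw}$, we have $V_0(-w)\ge cw$, and (G2) follows from Lemma~\ref{lem:barrier} with $y=0$, $z=-w$ and $R=\ell^{18}$.

For (G3), consider the times $t_i=i\ell^{12}u$, $1\le i\le\ell^3$, split into $\ell^2$ groups of $\ell$ consecutive ones.
Let $\beta=\kappa\wedge1$.
A subinterval of $[-7w,7w]$ is \emph{heavy} at time $t$ if it has at most $\ell^2$ sites and the sum of $\xi_t$ over it is at least $\frac12\log u$.
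Fix one interval $I_i$ of at most $\ell^2$ sites for each time $t_i$ of a group.
Condition on the rings up to $t_{i-1}$ and on the marks found in the earlier intervals of the group.
The number $O$ of their labels that lie in $I_i$ at time $t_i$ has mean at most $C\ell^3\ell^2\ell^{-6}$.
Since $\bE\,\ed^{\beta\xi}\le1$, the interval $I_i$ is heavy at time $t_i$ with conditional probability at most $u^{-\beta/2}\bE\,C^O\le2u^{-\beta/2}$, by \eqref{eq:liggett}.
The probability that there is a heavy interval at every time of the group is thus at most $(Cw\ell^2u^{-\beta/2})^\ell$, which is negligible.

Outside another event of negligible probability, two more properties hold at all times $t_i$.
The sum of $\xi_{t_i}$ is negative on every subinterval with more than $\ell^2$ sites, and no edge touching $[-7w,7w]$ rings more than $\ell/(20D)$ times during $(t_i,t_i+2u]$.
Each group then contains a time at which the weight of $[-7w,7w]$ is at most $u^{2/3}$.
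By Lemma~\ref{lem:exit}, the walk leaves the interval in the next $u$ steps with $\bP^\eta$-probability at least $1/2$.
It fails to do so in all groups with probability at most $2^{-\ell^2}$.
\end{proof}

Let $x_j=3wj$, let $\tau_j$ be the minimum of $u^9$ and the hitting time of $x_j$, and let $\Theta_j=\tau_{j+1}-\tau_j$. We consider only indices $j\le u^7$.
On $G$, we have $\Theta_j+\Theta_{j+1}\le\ell^{16}u$, and the walk stays to the right of $x_j-w$ during $[\tau_j,u^9]$.
Let $\cF_j$ be generated by the rings, the walk and the marks it has read, all up to time $\tau_j$.

At time $\tau_{j-1}$, let us replace the marks that have been read by independent copies.
We obtain an environment $\tilde\eta$ such that $(\tilde\eta_{\tau_{j-1}+t})_{t\ge0}$ is a stationary exclusion process, independent of $\cF_{j-1}$. Moreover,
\begin{equation}\label{eq:fresh}
\text{on }G,\quad\tilde\eta=\eta\ \text{ on }[x_j-w,\infty)\text{ during }[\tau_{j-1},\tau_{j-1}+\ell^{17}u].
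\end{equation}
Indeed, a label read during $[\tau_i,\tau_{i+1})$, with $i\le j-2$, was then to the left of $x_{i+1}$.
By (G1), it moves by at most $(j-i)\ell^{18}$ until time $\tau_{j-1}+\ell^{17}u$, so it stays to the left of $x_{j-1}+w$.

In what follows, bounds on expectations given $\cF_i$ hold up to an error $u^C\bP(G^c\mid\cF_i)$, which we omit.
By Lemma~\ref{lem:G} and Markov's inequality, all these errors are smaller than $1/u$ outside an event of negligible probability.

\begin{lemma}\label{lem:blocks}
Let $j\ge3$.

1. If $\kappa\le1$, then $\bE(\Theta_j\mid\cF_{j-3})\le Cw\,m(u)$. Moreover, $\bE\Theta_i\le\ell^Cm(u)$ for $i=0,1,2$.

2. If $\kappa>1$, then $\bE(\Theta_j\mid\cF_{j-3})=3w\,(v_0^{-1}+o(1))$ as $\nu\to0$, uniformly in $j$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $\cT$ be the number of steps after $\tau_j$ needed to leave $(x_j-w,x_{j+2})$, and let $W$ be the weight of this interval.
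On $G$, we have $\Theta_j+\Theta_{j+1}=\cT\le\ell^{16}u$.
For $0\le r\le\ell^{16}$, let $A_r=\{ru\le\Theta_{j-1}<(r+1)u\}$ and $t=\tau_{j-1}+ru$. On $A_r$, we have $\tau_j\in[t,t+u)$.

\medskip
1. We start from
$$
\cT\wedge\ell^{16}u\;\le\;4(\cT\wedge u)+u\sum_{s=3}^{\ell^{16}}\one\{\cT>(s+1)u\}.
$$
On $A_r$, if $\cT>(s+1)u$, the walk fails to leave the interval both during $[\tau_j,\tau_j+u]$ and during $[t+su,t+(s+1)u]$.
By Lemma~\ref{lem:exit} and the Markov property, given the environment and the walk up to $\tau_j$, the mean of $\cT\wedge\ell^{16}u$ is at most
$$
C(W_t\wedge u)+\frac Cu\sum_{s=3}^{\ell^{16}}(W_t\wedge u)(W_{t+su}\wedge u).
$$
By \eqref{eq:fresh}, these weights can be computed in $\tilde\eta$. Lemma~\ref{lem:weights} then gives
\begin{equation}\label{eq:sharp}
\bE\big((\Theta_j+\Theta_{j+1})\one_{A_r}\mid\cF_{j-1}\big)\le Cw\,m(u).
\end{equation}
Summing over $r$, we obtain the cruder bound
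\begin{equation}\label{eq:crude}
\bE(\Theta_j\mid\cF_{j-1})\le\ell^Cm(u).
\end{equation}
The same computation with $t=0$ bounds $\bE\Theta_0$. For $j\ge3$, we now write
$$
\Theta_j\le(\Theta_{j-1}+\Theta_j)\one\{\Theta_{j-2}<u\}+\Theta_j\one\{\Theta_{j-2}\ge u\}.
$$
The first term is controlled by \eqref{eq:sharp}, with $r=0$ and with $j-1$ in place of $j$.
Since $\Theta_{j-2}$ is $\cF_{j-1}$-measurable, two uses of \eqref{eq:crude} bound the conditional mean of the second term by $\ell^Cm(u)^2/u=o(m(u))$.

\medskip
2. Fix $\beta\in(1,\kappa\wedge2)$. Then $\bE\,\ed^{\beta\xi}\le1$, and so $\bE W_0^\beta\le\ell^C$.
On $A_r$, two successive uses of Lemma~\ref{lem:exit} show that $\cT>k$ has conditional probability at most $(CW_t/k)^2$, for $1\le k\le u$.
The conditional mean of $(\cT\wedge u)^\beta$ is thus at most $CW_t^\beta$.
On $G$, we have $\Theta_j\le\ell^{16}(\cT\wedge u)$. Using \eqref{eq:fresh} and summing over $r$, we get
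\begin{equation}\label{eq:beta}
\bE(\Theta_j^\beta\mid\cF_{j-1})\le\ell^C .
\end{equation}

Let $\tilde\Theta_j$ be the time needed to go from $x_j$ to $x_{j+1}$ in the frozen environment $\tilde\eta_{\tau_{j-1}}$, starting at time $\tau_j$ and using the same uniform variables as $X$.
Given $\cF_{j-1}$, it is a sum of $3w$ identically distributed variables, whose law does not depend on $\nu$ and has mean $1/v_0$ \cite{solomon}.
In particular, $\tilde\Theta_j/w$ is uniformly integrable.

Let $E$ be the event that $\Theta_{j-1}+\Theta_j\le\sqrt u$ and that no edge touching $[x_j-w,x_{j+1}]$ rings during $[\tau_{j-1},\tau_{j-1}+\sqrt u]$.
On $G\cap E$, we have $\Theta_j=\tilde\Theta_j$.
By \eqref{eq:beta}, $\bP(E^c\mid\cF_{j-3})\le\ell^Cu^{-1/2}$.
The contribution of $E^c$ to the conditional mean is therefore $o(1)$ for $\Theta_j$, by \eqref{eq:beta} and H\"older's inequality.
The contribution of $(G\cap E)^c$ is $o(w)$ for $\tilde\Theta_j$, by uniform integrability.
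\end{proof}

The variable $\Theta_j\wedge\ell^{16}u$ is $\cF_{j+1}$-measurable.
We apply Azuma's inequality along each residue class of $j$ modulo $4$.
Outside an event of negligible probability, we obtain
\begin{equation}\label{eq:azuma}
\Big|\tau_J-\sum_{3\le j<J}\bE(\Theta_j\mid\cF_{j-3})\Big|\le u^{2.7}\qquad\text{for all }J\le u^3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the:trans}]
The upper bounds follow from Lemma~\ref{lem:upper}, by dominated convergence for item~1 and by Markov's inequality for item~2.

Let $T_0=u^3$ and $J=\lfloor cT_0/(w\,m(u))\rfloor$, with $c$ small.
By Lemma~\ref{lem:blocks} and \eqref{eq:azuma}, outside an event of negligible probability, we have $\tau_J\le T_0$ and hence $X_{T_0}\ge x_J-w\ge cT_0/m(u)$.
Lemma~\ref{lem:renorm} then yields
$$
\bP\big(X_n<cn/m(u)\big)\le3n^{-3}\qquad\text{for all }n\ge u^6 .
$$
This proves the lower bound in item~1, and in item~2 for $n\ge u^6$.

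Let $\eps>0$. If $u\le n\le u^6$, we take $J=\lceil\eps n/(w\,m(u))\rceil$.
Lemma~\ref{lem:blocks} gives $\bE\tau_J\le C\eps n+\ell^Cm(u)$.
With probability at least $1-C\eps-o(1)$, we thus have $\tau_J\le n$ and $X_n\ge x_J-w\ge\eps n/m(u)$.

If $n\le u$, let $a=-\lceil(\log n)^3\rceil$ and $b=\lceil\eps n/m(n)\rceil$.
By Lemmas~\ref{lem:exit} and \ref{lem:weights}, the walk leaves $(a,b)$ within $n$ steps with probability at least $1-C\eps-o(1)$.
We apply Lemma~\ref{lem:barrier} with $R=\lceil(\log n)^2\rceil$, at each space-time point accessible before time $n$.
With probability tending to $1$, the walk never moves back by $|a|$ before time $n$.
On both events, $X_n\ge b-|a|\ge\eps n/(2m(n))$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:cont}]
If $\bE\xi<0$ and $\kappa\le1$, the claim follows from Theorem~\ref{the:trans}.

Assume that $\bE\xi<0$ and $\kappa>1$, and take $\eps<\min(v_0,1-v_0)$. Let $T_0=u^3$ and $J_\pm=\lfloor(v_0\pm\eps/4)T_0/(3w)\rfloor$.
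By Lemma~\ref{lem:blocks} and \eqref{eq:azuma}, outside an event of negligible probability, we have $\tau_{J_-}\le T_0<\tau_{J_+}$ and hence $|X_{T_0}-v_0T_0|\le\eps T_0/2$.
We conclude with Lemma~\ref{lem:renorm}, applied to $X$ and to $-X$, and with the Borel--Cantelli lemma.

Assume finally that $\bE\xi=0$.
For a density $\rho'$ slightly larger than $\rho$, the marks have negative mean and $\kappa<1$.
We couple the two environments with the same rings and ordered initial conditions, and we use the same uniform variables for both walks.
The walks then stay ordered, because they have the same parity and $p_\bullet>p_\circ$.
By Theorem~\ref{the:trans} at density $\rho'$, we get $\limsup_nX_n/n\le\eps$ for $\nu$ small enough.
The lower bound follows by reflection.
\end{proof}

\end{document}
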